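\documentclass[12pt]{amsart}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\O{\mathcal O}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\cR{\mathcal R}
\newcommand\cD{\mathcal D}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\sfZ{\mathsf Z}
\newcommand\sfW{\mathsf W}
\newcommand\sfP{\mathsf P}
\newcommand\sfA{\mathsf A}
\newcommand\sfK{\mathsf K}
\newcommand\bV{\mathbf V}
\newcommand\bb{\mathbf b}
\newcommand\ch{\operatorname{ch}}
\newcommand\Ext{\operatorname{Ext}}
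\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}

\begin{document}
\title[Stable sheaves and the topological vertex]{Stable sheaves on toric 3-folds and the topological vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gholampour and Kool computed the Euler characteristics of the moduli spaces of rank 2 stable reflexive sheaves on $\PP^3$. We extend their formula to all rank 2 stable torsion free sheaves, with arbitrary Chern classes, on any polarized smooth projective toric 3-fold. The answer is an explicit finite sum of products of topological vertices. It holds in the Grothendieck ring of varieties modulo $\LL-1$.

We then show that no formula of this kind exists in higher rank. For every $r\geq 3$ and every projective variety $Y$ defined over $\Q$, the class of $Y$ in this ring is, up to an integer, an alternating sum of classes of moduli spaces of rank $r$ stable reflexive sheaves on a toric 3-fold.
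\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex smooth projective toric 3-fold with torus $T$ and polarization $H$. We write $\M_X^H(r,c_\bullet)$ for the moduli space of rank $r$ $\mu$-stable torsion free sheaves with Chern classes $c_\bullet=(c_1,c_2,c_3)$, and $\N_X^H(r,c_\bullet)$ for the open subset of reflexive sheaves. In rank 2, their Euler characteristics form the series
\[
\sfZ_{c_1,c_2}(q)=\sum_{c_3}e(\M_X^H(2,c_\bullet))\,q^{c_3},\qquad
\sfZ^{\mathrm{refl}}_{c_1,c_2}(q)=\sum_{c_3}e(\N_X^H(2,c_\bullet))\,q^{c_3}.
\]
The main theorem of A.~Gholampour and M.~Kool \cite[Thm.~1.1]{GK1} writes $\sfZ^{\mathrm{refl}}_{c_1,c_2}(q)$ for $X=\PP^3$ as a sum over lattice points. It was a first step towards $\sfZ_{c_1,c_2}(q)$, which they reduce to Quot schemes of quotients of dimension $\leq1$ \cite[Prop.~4.2]{GK1}. The case of 0-dimensional quotients is solved in \cite{GKY,GK2,BY}. With B.~Young, they also treat $c_1=-1$ and $c_2\leq2$ on $\PP^3$ \cite[Thm.~B]{GKY}. Our first result determines $\sfZ_{c_1,c_2}(q)$ for all $X$, $H$, $c_1$, and $c_2$.

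We work in the ring $\sfK=K_0(\mathrm{Var}_\C)/(\LL-1)$, where $\LL=[\mathbb A^1]$. Torus localization $[Y]=[Y^T]$ already holds in $\sfK$. The ring $\sfK$ contains $\Z$, and if $[Y]$ is an integer, then this integer is $e(Y)$.

Fix $c_1$. A \emph{type} is an unordered set $\bV=\{V_1,\dots,V_k\}$ of $k\geq3$ non-zero effective $T$-invariant divisors, pairwise without common components, whose sum $V$ satisfies
\[
c_1+V\in2\Pic(X),\qquad 2V_iH^2<VH^2\quad\text{for all }i.
\]
We put
\[
c_2(\bV)=\tfrac14(c_1^2-V^2)+\sum_{i<j}V_iV_j,\qquad c_3(\bV)=\sum_{i<j<l}V_iV_jV_l .
\]

\begin{theorem}\label{main}
For any $X,H,c_1,c_2$, the classes $[\M_X^H(2,c_\bullet)]\in\sfK$ are integers, and
\begin{equation}\label{formula}
\sfZ_{c_1,c_2}(q)=\sum_{\bV}(-1)^{k-3}(k-3)!\ \sum_{\cD}2^{\iota(\cD)}q^{\kappa(\cD)}\prod_{\sigma}\sfW(\bb_\sigma,m_\sigma)\Big|_{t=q^{-2}} .
\end{equation}
Here $\bV$ runs over the types for which $c_2-c_2(\bV)$ is effective or zero, $\cD$ runs over the diagrams of Definition \ref{diagram}, and $\sigma$ runs over the fixed points of $X$. Both sums are finite. The series $\sfW$ is the explicit finite combination \eqref{W} of products of two topological vertices.

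The statement remains true if one counts only the sheaves whose reflexive hull has given Chern classes $c_2',c_3'$, and keeps only the types with $c_2(\bV)=c_2'$ and $c_3(\bV)=c_3'$.
\end{theorem}

The terms with $(c_2',c_3')=(c_2,c_3)$ count reflexive sheaves. They give
\[
\sfZ^{\mathrm{refl}}_{c_1,c_2}(q)=\sum_{c_2(\bV)=c_2}(-1)^{k-3}(k-3)!\,q^{c_3(\bV)} .
\]
On $\PP^3$ this is \cite[Thm.~1.1]{GK1}, and its extension to other $X$ is outlined in \cite[Sect.~5]{GK1}. The new content of Theorem \ref{main} is the evaluation of all the remaining terms.

Let $M(t)=\prod_{n>0}(1-t^n)^{-n}$. By Theorem \ref{main}, $\sfZ_{c_1,c_2}(q)/M(q^{-2})^{2e(X)}$ is an explicit rational function. Rationality in the toric case was announced in \cite{GK3}. Section 4 contains two examples on $\PP^3$, one of which adds a term to the expression in \cite[Thm.~B]{GKY}.

One would like such a formula in every rank. Our second result shows that the range $r\leq2$ is sharp for an identity in $\sfK$, even for reflexive sheaves.

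\begin{theorem}\label{higher}
Let $r\geq3$ and let $Y$ be a projective variety defined over $\Q$. There exist a smooth projective toric 3-fold $X$, Chern classes $c_\bullet$, polarizations $H_\epsilon$ indexed by $\epsilon=(\epsilon_2,\dots,\epsilon_r)\in\{\pm1\}^{r-1}$, and an integer $n_0$ such that
\[
\sum_\epsilon\epsilon_2\cdots\epsilon_r\,[\N_X^{H_\epsilon}(r,c_\bullet)]=[Y]+n_0\quad\text{in }\sfK .
\]
The same identity holds for torsion free sheaves and for vector bundles.
\end{theorem}

The specialization $E(u,u^{-1})$ of the Hodge--Deligne polynomial is defined on $\sfK$, and it sends an elliptic curve to $2-u-u^{-1}$. Hence \emph{the classes $[\N_X^H(r,c_\bullet)]$ are integers for all toric $X$, all $H$, and all $c_\bullet$ if and only if $r\leq2$}. The integer $n_0$ is computed from ranks of cohomology groups of line bundles. So computing $e(\N_X^H(r,c_\bullet))$ in any one rank $r\geq 3$ includes computing $e(Y)$ for every $Y$. The 3-fold in Theorem \ref{higher} depends on $Y$, and we do not settle the case $r\geq3$ on $\PP^3$ itself.

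The link between rank 2 sheaves and double dimers is due to \cite{GKY}; see also \cite{BY}, and \cite{JWY} for stable pairs. To separate the possible connectivities, we use the triangular inversion of R.~Kenyon and D.~Wilson \cite{KW}. Lemma \ref{volume} makes it applicable with arbitrary legs. Universality results for toric sheaves in higher dimensions are proved in \cite{Pay,Nod,Sch} by means of Mn\"ev's theorem. In dimension 3 we use cup products of line bundles instead. We isolate them by an iterated wall-crossing, modelled on the iterated Lie brackets in D.~Joyce's wall-crossing formula \cite{Joy}.

\medskip
\noindent\textbf{Notation.} We view the fan of $X$ as a triangulation of $S^2$ with vertices $\rho$, edges $\tau=\rho\rho'$, and triangles $\sigma$. These correspond to divisors $D_\rho$, curves $C_\tau$, and fixed points with charts $U_\sigma\cong\C^3$.

\section{Equivariant sheaves on toric 3-folds}

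We recall the results of \cite{Kly,Koo}, following \cite[Sect.~2--3]{GK1}.

\medskip\noindent\emph{Filtrations.}
A $T$-equivariant rank 2 torsion free sheaf $\F$ is given by a finitely generated increasing triple filtration $F^\sigma(a)\subset\C^2$, $a\in\Z^3$, for each $\sigma$. The coordinates of $a$ are indexed by the vertices of $\sigma$. Sending one coordinate to $\infty$ gives a double filtration attached to the opposite edge. The gluing condition is that both triangles containing an edge give the same one.

Sending two coordinates to $\infty$ gives a flag at the remaining vertex $\rho$. It equals a line $p_\rho$ for $u_\rho\leq a_\rho<u_\rho+v_\rho$, and it is $0$ below this range and $\C^2$ above it. These flags describe $\F^{**}$, and $c_1=-\sum(2u_\rho+v_\rho)D_\rho$. A $T$-fixed stable sheaf has an equivariant structure, unique up to a character \cite[Prop.~4.4, 4.5]{Koo}. Group the vertices with $v_\rho>0$ according to the value of $p_\rho$, and let $V_i$ be the sum of $v_\rho D_\rho$ over the $i$th group.

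\begin{lemma}\label{hull}
The sheaf $\F$ is $\mu$-stable if and only if $\bV=\{V_1,\dots,V_k\}$ is a type. In this case $c_2(\F^{**})=c_2(\bV)$ and $c_3(\F^{**})=c_3(\bV)$.
\end{lemma}

\begin{proof}
Let $L=\O(-\sum(u_\rho+v_\rho)D_\rho)$, so $c_1(L)=\frac12(c_1-V)$. The saturated equivariant rank 1 subsheaves of $\F^{**}$ correspond to lines in $\C^2$, and they are isomorphic to $L(V_i)$ or $L$. It suffices to test stability on these \cite[Prop.~4.13]{Koo}. This gives $V\neq0$ and $2V_iH^2<VH^2$, which force $k\geq3$. Comparing weight spaces, we find an exact sequence
\[
0\to L^{\oplus(k-2)}\to\textstyle\bigoplus_iL(V_i)\to\F^{**}\to0 .
\]
Thus $c(\F^{**}\otimes L^{-1})=\prod(1+V_i)$, and the Chern classes follow.
\end{proof}

\noindent\emph{Staircases.}
A \emph{staircase} is a non-empty subset $I\subset\Z^n$ which is bounded below and satisfies $I+\Z_{\geq0}^n\subset I$. Its \emph{corner} $u$ is its coordinatewise minimum, and we write $I=u+(\Z^n_{\geq0}\setminus\pi_I)$. For $n=2$, $\pi_I$ is a partition. For $n=3$, it is a 3D partition with three legs, and its renormalized volume is
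\[
|\pi_I|=\sum_{a\in\pi_I}\big(1-\#\{\text{legs containing }a\}\big).
\]

The sheaf $\F$ defines staircases
\[
I^\sigma=\{a: F^\sigma(a)=\C^2\}\ \subset\ J^\sigma=\{a:F^\sigma(a)\neq0\}
\]
with corners $u+v$ and $u$. The rest of the data of $\F$ is a line in $\C^2$ for each connected component of each $J^\sigma\setminus I^\sigma$, subject to gluing. Here two points are adjacent if they differ by a unit vector. Let $\lambda_\tau$ and $\mu_\tau$ be the legs of $J^\sigma$ and $I^\sigma$ along $C_\tau$. For $\tau=\rho\rho'$, a cell $(i,j)$ has $\rho$-coordinate $i\geq 0$ and $\rho'$-coordinate $j\geq 0$. Put
\begin{equation}\label{kappa}
\begin{split}
\kappa=\sum_{\tau=\rho\rho'}C_\tau\cdot\Big(&\sum_{(i,j)\in\lambda_\tau}\big((2i+1)D_\rho+(2j+1)D_{\rho'}-V\big)\\
+&\sum_{(i,j)\in\mu_\tau}\big((2i+1)D_\rho+(2j+1)D_{\rho'}+V\big)\Big).
\end{split}
\end{equation}

\begin{lemma}\label{chern}
The Chern classes of $\F$ are
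\begin{align}
c_2&=\tfrac14(c_1^2-V^2)+\sum_\tau(|\lambda_\tau|+|\mu_\tau|)C_\tau,\label{c2}\\
c_3&=\kappa-2\sum_\sigma(|\pi_{J^\sigma}|+|\pi_{I^\sigma}|).\notag
\end{align}
\end{lemma}

\begin{proof}
The $J^\sigma$ and the $I^\sigma$ define rank 1 sheaves $\mathcal I_{Z_+}\otimes L_+$ and $\mathcal I_{Z_-}\otimes L_-$, with $c_1(L_\pm)=\frac12(c_1\pm V)$. The Chern character only depends on the dimensions of the weight spaces \cite[Lem.~3.1]{GK1}. So $c(\F)$ is the product of the total Chern classes of these two sheaves. If $Z$ has curve class $\beta$, then Riemann--Roch gives
\[
c(\mathcal I_Z\otimes L)=1+c_1(L)+\beta-\big((c_1(L)+K_X)\beta+2\chi(\O_Z)\big).
\]
By \cite[Lem.~5]{MNOP},
\[
\chi(\O_{Z_+})=\sum_\sigma|\pi_{J^\sigma}|+\sum_\tau\sum_{(i,j)\in\lambda_\tau}\big(1-(iD_\rho+jD_{\rho'})C_\tau\big),
\]
and likewise for $Z_-$. Now multiply out and use $-K_XC_\tau=2+(D_\rho+D_{\rho'})C_\tau$.
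\end{proof}

\section{The rank 2 vertex}

In this section we count pairs of staircases in $\Z^3$ with given legs and given connectivity.

\subsection{Nodes and pairings}
A \emph{diagonal} of $\Z^n$ is a coset $x$ of $\Z(1,\dots,1)$. Every staircase meets every diagonal in a half-line. For a pair of staircases $(J,I)$, not necessarily nested, put
\[
d(x)=\#\big(x\cap (J\setminus I)\big)-\#\big(x\cap (I\setminus J)\big).
\]
Let $v$ be the corner of $I$ minus the corner of $J$. For $n=2$ we index the diagonals by $a_1-a_2\in\Z$. Then $d$ is a walk with steps $0,\pm1$, equal to $v_1$ far to the left and to $v_2$ far to the right. We call its non-zero steps \emph{nodes}.

The \emph{boundary} of a staircase in $\Z^3$ is the triple of its coordinate projections to $\Z^2$. This is the same data as the corner $u$ and the legs $\lambda_1,\lambda_2,\lambda_3$. Let $\bb$ be the pair of boundaries of $(J,I)$. Its three walks join up to a closed walk $d$ around a triangle, through the values $v_1,v_2,v_3,v_1$. Number the nodes $1,\dots,2n$ in this order. Their signs form a word $s(\bb)\in\{\pm\}^{2n}$ with sum zero.

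Let $s\in\{\pm\}^{2n}$ be any word with sum zero. Let $d^s$ be the closed walk with the same nodes and starting value as $d$, but with signs $s$. On each diagonal of each of the three planes, raise the lowest point of the projection of $I$ by $(d^s-d)/2$ steps, and lower that of $J$ by the same amount. This exchanges the steps of the two bounding lattice paths at the nodes where $s$ and $s(\bb)$ differ. The $l$th coordinates of the corners move by an amount which only depends on $d^s-d$ at the $l$th vertex of the triangle. So the result is again a pair of boundaries, which we denote by $\bb^s$.

A \emph{pairing} is a non-crossing perfect matching $m$ of $\{1,\dots,2n\}$. It \emph{fits} $s$ if each of its arcs joins opposite signs. Let $s(m)$ be the word with $+$ at the smaller end of each arc and $-$ at the larger end. Define $\sfA_{m',m}=1$ if $m$ fits $s(m')$, and $\sfA_{m',m}=0$ otherwise. If $m$ fits $s(m')$, then $s(m')$ arises from $s(m)$ by reversing some arcs, and each reversal lowers the partial sums. Hence the matrix $\sfA$ is unitriangular. Its inverse is known explicitly: $(\sfA^{-1})_{m,m'}$ is $(-1)^{\mathrm{area}}$ times the number of cover-inclusive Dyck tilings of the skew shape with lower path $s(m)$ and upper path $s(m')$ \cite{KW}.

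The topological vertex is $\sfP_{\lambda\mu\nu}=\sum_\pi t^{|\pi|}$, summed over the 3D partitions with legs $\lambda,\mu,\nu$. By \cite{ORV}, in the conventions of \cite{BKY},
\[
\sfP_{\lambda\mu\nu}=M(t)\,t^{-\frac12(\|\lambda\|^2+\|\mu'\|^2+\|\nu\|^2)}s_{\nu'}(t^{-\varrho})\sum_\eta s_{\lambda'/\eta}(t^{-\nu-\varrho})\,s_{\mu/\eta}(t^{-\nu'-\varrho}).
\]
Here $\|\lambda\|^2$ is the sum of the squares of the parts, and $t^{-\nu-\varrho}=(t^{-\nu_i+i-1/2})_{i\geq1}$. For $u\in\Z^3$ put $\bar u_l=3u_l-(u_1+u_2+u_3)$. To a boundary $(u;\lambda_1,\lambda_2,\lambda_3)$ we attach the number
\[
\omega=\frac{\bar u_1\bar u_2\bar u_3}{12}+\frac12\sum_{l=1}^3\ \sum_{(i,j)\in\lambda_l}(i+j+1-\bar u_l).
\]
For a pair of boundaries $\bb$, let $\omega(\bb)$ be the sum of the two numbers $\omega$, and let $\sfP(\bb)$ be the product of the two topological vertices. We define
\begin{equation}\label{W}
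\sfW(\bb,m)=\sum_{m'}(\sfA^{-1})_{m,m'}\ t^{\omega(\bb^{s(m')})-\omega(\bb)}\ \sfP(\bb^{s(m')}).
\end{equation}

\subsection{Heights and volumes}
The diagonals of $\Z^3$ form the triangular lattice $\Lambda$, in which $x$ is adjacent to $x\pm e_l$. The height function of a staircase is
\[
h_I(x)=\min\{a_1+a_2+a_3: a\in x\cap I\}.
\]
It satisfies $h_I(x+e_l)-h_I(x)\in\{1,-2\}$, and exactly one of the three steps around each small triangle is $-2$. Conversely, a function with these steps and the correct residues modulo 3 defines a subset closed under adding $\Z_{\geq0}^3$. Put $\|I\|=|\pi_I|+\omega$, where $\omega$ is attached to the boundary of $I$.

\begin{lemma}\label{volume}
The number $\|J\|+\|I\|$ only depends on the function $h_J+h_I$.
\end{lemma}

\begin{proof}
Let $\Pi=(1-z_1)(1-z_2)(1-z_3)$ and $P_I=\Pi\sum_{a\in I}z^a$. Write
\[
\sum_{a\in\pi_I}z^a=Q+\sum_l\frac{Q_l}{1-z_l},
\]
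where $Q_l$ is the character of $\lambda_l$ in the two variables other than $z_l$. Then $Q$ is a polynomial with $Q(1,1,1)=|\pi_I|$, and
\[
P_I=z^u\Big(1-\Pi Q-\sum_l\frac{\Pi}{1-z_l}Q_l\Big)
\]
is a Laurent polynomial. Let $\phi$ be the linear functional with
\[
\phi(z^a)=\frac{\bar a_1\bar a_2\bar a_3}{12}=\frac16\sum_l a_l^3-\frac14\sum_{l\neq l'}a_l^2a_{l'}+a_1a_2a_3 .
\]
Taking finite differences gives $\phi(z^a\Pi)=-1$ and $\phi(z^a(1-z_1)(1-z_2))=\frac12(\bar a_3-1)$. For $a=u+(i,j,0)$ we have $\bar a_3=\bar u_3-i-j$. It follows that $\phi(P_I)=\|I\|$.

Now $\phi(z^a)$ only depends on the diagonal of $a$. Put $e_S=\sum_{l\in S}e_l$. For $R\gg0$, the sum of the coefficients of $P_I$ along a diagonal $x$ is
\begin{multline*}
\sum_{S\subset\{1,2,3\}}(-1)^{|S|}\,\#\{a\in x: a-e_S\in I,\ a_1+a_2+a_3\leq R\}\\
=-\frac13\sum_S(-1)^{|S|}h_I(x-e_S).
\end{multline*}
This is linear in $h_I$, and the lemma follows.
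\end{proof}

\subsection{Evaluation}
For a pair $(J,I)$ in $\Z^3$ we have $d=(h_I-h_J)/3$. So $d$ changes by at most 1 along each edge of $\Lambda$. Extend $d$ linearly over the small triangles. Its level sets at half-integers are disjoint simple curves.

Consider the points $a$ whose largest coordinate is $a_3$ and for which $a_3-\min(a_1,a_2)$ is sufficiently large. Such a point lies in $I$ if and only if $(a_1,a_2)$ lies in the projection of $I$. The same holds for $J$ and in the other two sectors. So on every large hexagon $\max_l a_l-\min_l a_l=R$, the function $d$ is the closed walk of $\bb$. Outside such a hexagon, the level curves are $2n$ disjoint rays, one for each node. The unbounded level curves therefore define a pairing $m(J,I)$, which fits $s(\bb)$.

\begin{proposition}\label{vertex}
If $m$ fits $s(\bb)$, then
\[
\sum t^{|\pi_J|+|\pi_I|}=\sfW(\bb,m),
\]
where the sum is over all pairs $(J,I)$ with boundary $\bb$ and $m(J,I)=m$.
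\end{proposition}

\begin{proof}
Let $\Sigma(s,m)$ be the sum of $t^{\|J\|+\|I\|}$ over the pairs with boundary $\bb^s$ and pairing $m$. It vanishes unless $m$ fits $s$. We claim that it has the same value $\Sigma(m)$ for all $s$ which $m$ fits.

Let $m$ fit $s$ and $s'$, and let $(J,I)$ contribute to $\Sigma(s,m)$. The two words differ exactly at the ends of some set of arcs of $m$. Each of the corresponding level curves separates the plane. So there is a unique function $d'$ on $\Lambda$ which has the opposite jump to $d$ across these curves, the same jump across all other curves, and the same starting value on a large hexagon. The difference $d'-d$ is even. Put
\[
h_{I'}=h_I+\tfrac32(d'-d),\qquad h_{J'}=h_J-\tfrac32(d'-d).
\]
Along each edge of $\Lambda$, the steps of the two height functions are either kept or exchanged. So $I'$ and $J'$ are closed under adding $\Z^3_{\geq0}$. Outside a large hexagon, the operation is the one which turns $\bb^s$ into $\bb^{s'}$. Thus $J'$ and $I'$ differ in finitely many points from staircases with boundary $\bb^{s'}$, so they are such staircases themselves. The level curves have not changed, and $\|J'\|+\|I'\|=\|J\|+\|I\|$ by Lemma \ref{volume}. Reversing the same curves again is the inverse map. This proves the claim.

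Summing over all pairs with boundary $\bb^{s(m')}$ now gives
\[
t^{\omega(\bb^{s(m')})}\,\sfP(\bb^{s(m')})=\sum_m\sfA_{m',m}\,\Sigma(m).
\]
Invert $\sfA$ and divide by $t^{\omega(\bb)}$.
\end{proof}

We call $\bb$ \emph{nested} if its closed walk is non-negative.

\begin{lemma}\label{components}
Let $\bb$ be nested.
\begin{enumerate}
\item[(i)] Let $I\subset J$ have boundary $\bb$. The components of $J\setminus I$ correspond bijectively to the components of $\{d>0\}\subset\Lambda$. Two points of a large hexagon with $d>0$ lie in the same component if and only if no arc of $m(J,I)$ of level $\frac12$ separates them.
\item[(ii)] Let $f(J,I)$ be the number of finite components of $J\setminus I$. If $m$ fits $s(\bb)$, then
\[
\sum2^{f(J,I)}t^{|\pi_J|+|\pi_I|}=\sfW(\bb,m),
\]
where the sum is over the pairs $I\subset J$ with boundary $\bb$ and pairing $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
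(i) Two comparable points of $J\setminus I$ are connected, since all points between them lie in $J\setminus I$. Points on one diagonal are comparable, and so are the lowest points of $J$ on two adjacent diagonals. Conversely, adjacent points lie on adjacent diagonals. This gives the bijection; the same argument works in $\Z^2$. The components of $\{d>0\}\subset\Lambda$ correspond to those of the planar region $\{d>\frac12\}$. Two points of this region lie in different components exactly when a curve of level $\frac12$ separates them. A closed curve lies inside the hexagon, so it cannot separate two points on it.

(ii) Send an arbitrary pair $(J,I)$ with boundary $\bb$ to $(J\cup I,J\cap I)$. This replaces $d$ by $|d|$. It preserves the boundary, the level curves, and the total volume. The sign of $d$ is constant on each component of $\{d\neq0\}\subset\Lambda$. It is positive on the infinite components and can be chosen freely on the finite ones. So the fibres of our map have $2^f$ elements, and Proposition \ref{vertex} applies.
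\end{proof}

\section{Generating function in rank 2}

\begin{definition}\label{diagram}
Fix $c_1,c_2$ and a type $\bV$ with $V=\sum v_\rho D_\rho$. Choose the following data.
\begin{enumerate}
\item For each edge $\tau=\rho\rho'$, two partitions $\lambda_\tau,\mu_\tau$ with
\[
(v_\rho,v_{\rho'})+(\Z^2_{\geq0}\setminus\mu_\tau)\ \subset\ \Z^2_{\geq0}\setminus\lambda_\tau,
\]
such that \eqref{c2} holds. These staircases define a walk $d\geq0$ along each edge, and a nested pair of boundaries $\bb_\sigma$ for each triangle.
\item For each triangle $\sigma$, a pairing $m_\sigma$ which fits $s(\bb_\sigma)$.
\end{enumerate}
Mark the nodes on the edges and draw each $m_\sigma$ inside $\sigma$. The arcs join up to disjoint loops on $S^2$. Since the pairings fit, $d$ extends to a locally constant function on the complement of the loops. An \emph{island} is a component of the closure of $\{d>0\}$. The data form a \emph{diagram} $\cD$ if no island contains vertices belonging to two different $V_i$. We write $\iota(\cD)$ for the number of islands containing no vertex, and $\kappa(\cD)$ for the integer \eqref{kappa}.
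\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{hull}, the fixed locus is partitioned by types, and the type determines the Chern classes of the hull. The class $c_2-c_2(\bV)$ is the curve class of $\F^{**}/\F$, so it is effective or zero.

By the Bogomolov inequality, this condition leaves finitely many values of $c_2(\bV)$. For each of them there are finitely many values of $c_3(\bV)$ \cite[Prop.~3.6]{GK1}. Each $\N^H_X(2,c_1,c_2',c_3')^T$ is of finite type over $\C$, so it is not a countably infinite disjoint union of non-empty constructible sets. Hence only finitely many types occur in \eqref{formula}. Each has finitely many diagrams by \eqref{c2}.

Fix $\bV$ and choose integers $u_\rho$ with $c_1=-\sum(2u_\rho+v_\rho)D_\rho$. Any two choices differ by a character. So each fixed sheaf of type $\bV$ has a unique equivariant structure with these $u_\rho$. Now fix compatible staircases $I^\sigma\subset J^\sigma$. They determine partitions $\lambda_\tau,\mu_\tau$ and pairings $m_\sigma$.

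Along an edge, the components of the difference of the two staircases are the maximal intervals with $d>0$. By Lemma \ref{components}(i), two such intervals on the boundary of $\sigma$ belong to the same component of $J^\sigma\setminus I^\sigma$ exactly when they are connected inside $\sigma$ in the drawing of $m_\sigma$. Therefore a sheaf with these staircases amounts to a line in $\C^2$ for each island, and a line for each finite component of each $J^\sigma\setminus I^\sigma$. The line on an island containing $\rho$ is $p_\rho$.

So sheaves of type $\bV$ exist precisely when the data form a diagram $\cD$. In that case we must choose $k$ distinct lines, one for each $V_i$, and $\iota(\cD)+\sum_\sigma f(J^\sigma,I^\sigma)$ arbitrary lines, modulo $\mathrm{PGL}_2$. Normalizing three of the $k$ lines gives a flat family over
\[
M_{0,k}\times(\PP^1)^{\iota(\cD)+\sum_\sigma f(J^\sigma,I^\sigma)},
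\]
which contains each isomorphism class exactly once. Bijective morphisms preserve classes in $\sfK$. Moreover $[\PP^1]=2$ and
\[
[M_{0,k}]=\prod_{i=2}^{k-2}(\LL-i)=(-1)^{k-3}(k-3)!.
\]
Finally, multiply by $q^{c_3}$, with $c_3$ given by Lemma \ref{chern}, and sum over all staircases with diagram $\cD$. The sum factors over the triangles, and Lemma \ref{components}(ii) evaluates each factor.
\end{proof}

\noindent\emph{Examples on $\PP^3$.}
Write $t=q^{-2}$ and $M=M(t)$. Let $M_{abc}$ be the generating polynomial of 3D partitions in an $a\times b\times c$ box. Consider a triangle with $v=(1,1,1)$, and with $\lambda_\tau=\square$, $\mu_\tau=\varnothing$ on all three edges. The pairing which separates the vertices is $m=(16)(23)(45)$. Only the words ${+}{+}{-}{+}{-}{-}$ and ${+}{+}{+}{-}{-}{-}$ occur in \eqref{W}, and
\[
\sfW=(t^{-2}-1)\,M\,\sfP_{\square\varnothing\varnothing}=t^{-2}(1+t)M^2 .
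\]
This agrees with \cite[Thm.~A]{GKY}. If one $\lambda_\tau$ has two cells, the same two words give
\[
\sfW=t^{-2}M\,\sfP_{\square\square\varnothing}-\sfP_{\square\varnothing\varnothing}^2=t^{-3}\,\frac{1+t^2}{1-t}\,M^2 .
\]

Take $c_1=0$ and $c_2=3$. The type with degrees $(1,1,1,1)$ has 12 diagrams. Each has $\kappa=-12$, $\iota=0$, and two triangles of each of the above kinds. The other ten types have degrees $(2,2,2)$ and $c_2(\bV)=3$, so \cite[Thm.~A]{GKY} evaluates their contributions. We obtain
\[
\sfZ_{0,3}(q)=q^8M^8\Big(4M_{222}+6M_{122}^2-12\,\frac{(1+t)^2(1+t^2)^2}{(1-t)^2}\Big).
\]

Take $c_1=-1$ and $c_2=2$. There are 24 types with $c_2(\bV)=2$. In addition there are four types with degrees $(1,1,1)$, each with 12 diagrams. In six of them the extra cell lies on an edge of the triangle with $v=(1,1,1)$, and each of these contributes $q^4(1+t^2)M^8/(1-t)^2$. On each of the other three edges, the extra cell lies in $\lambda_\tau$ or in $\mu_\tau$. These diagrams contribute $q^4$ and $q^2$, respectively, times $(1+t)M^8/(1-t)^2$. Hence
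\[
\sfZ_{-1,2}(q)=12q^4M^8\Big(M_{122}+M_{112}^2+\frac{2(1+t^2)+(1+t)^2}{(1-t)^2}\Big).
\]
This exceeds the expression in the arXiv version of \cite[Thm.~B]{GKY} by $12q^2(1+t)M^8/(1-t)^2$, which is the contribution of the diagrams with $\mu_\tau=\square$. The corresponding sheaves are easy to describe. Let $\cR$ be stable and reflexive with Chern classes $(-1,1,1)$, and let $\ell$ be a line missing its singular point. Then $\cR|_\ell\cong\O_\ell\oplus\O_\ell(-1)$. The extra term counts the kernels of the surjections $\cR\to\O_\ell$ and their subsheaves of finite colength.

\section{Higher rank and wall-crossing}

In this section we prove Theorem \ref{higher}. We first realize the equations of $Y$ as a cup product of line bundles. We then detect this product by varying the polarization.

\subsection{Line bundles}
We identify a ray with its primitive generator. For $D=\sum d_\rho D_\rho$ and a character $w$, we have \cite[Thm.~9.1.3]{CLS}
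\begin{equation}\label{coh}
H^i(\O(D))_w\cong\widetilde H^{i-1}\big(\{\rho:w(\rho)+d_\rho<0\}\big).
\end{equation}
Here a set of vertices stands for the full subcomplex of $S^2$ which it spans. Let $D^-$ and $D^+$ be the sets of vertices with $d_\rho<0$ and $d_\rho>0$.

Let $X_0$ be a smooth projective toric 3-fold. Let $X$ be obtained by blowing up all its fixed points, and then the strict transforms of all its invariant curves. The fan of $X$ is the barycentric subdivision of the fan of $X_0$. Its vertices are the \emph{old} vertices $a$, the \emph{midpoints} $a+b$, and the \emph{centres} $a+b+c$. Each new vertex is adjacent to its summands. The new vertices span a graph $\Gamma$, which is the dual graph of the old triangulation with each edge bisected.

We call $D$ \emph{mild} if all $d_\rho\in\{0,\pm1\}$, if $d_\rho=0$ at the old vertices, and if no vertex of $D^+$ is adjacent to a vertex of $D^-$.

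\begin{lemma}\label{mild}
If $D$ is mild, then $H^1(\O(D))=\widetilde H^0(D^-)$ and $H^2(\O(D))=H^1(D^-)$. Both are of weight zero.
\end{lemma}

\begin{proof}
Let $w\neq0$. By \eqref{coh} and Alexander duality, it suffices to show that $N=\{w(\rho)+d_\rho<0\}$ and its complement $P$ are connected. Since $H^1(\O_{X_0})=H^2(\O_{X_0})=0$, the old vertices of $N$ are connected in the old triangulation, and so are those of $P$.

If $a,b\in N$ span an old edge, then $w(a+b)\leq-2$, so $a+b\in N$. Consider a new vertex of $N$ with no summand in $N$. It lies in $D^-$, and $w$ vanishes on its summands. So it is a midpoint $a+b$, and one of the two old triangles $abc$ has $w(c)<0$. The centre $a+b+c$ is not in $D^+$. It therefore lies in $N$, and it joins $a+b$ to $c$. Hence $N$ is connected.

A new vertex of $P$ has $w\geq-1$, so it has a summand in $P$. If $a,b\in P$ span an old edge, then $a+b\in P$ unless $w(a)=w(b)=0$. In that case some old triangle $abc$ has $w(c)>0$, and its centre lies in $P$ and joins $a$ to $b$. Hence $P$ is connected.
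\end{proof}

\noindent\emph{Cup products.}
Let $\Delta$ be the full simplex whose vertices are the triangles $\sigma$. Let $\Delta_D\subset\Delta$ consist of the sets of triangles which share a vertex in $D^-$. By the nerve theorem, $\Delta_D$ is homotopy equivalent to $D^-$. In weight zero, the \v Cech complex of $\O(D)$ for the cover $\{U_\sigma\}$ is the cochain complex of the pair $(\Delta,\Delta_D)$.

Let $A,B$ be invariant divisors, and let $x,y$ be locally constant functions on $A^-,B^-$. Define $x(\sigma)$ as the value of $x$ on $\sigma\cap A^-$, or as zero if this set is empty. Define $y(\sigma)$ likewise. The corresponding classes in $H^1(\O(A))$ and $H^1(\O(B))$ are $\delta x$ and $\delta y$. Their product is $\delta(x\cup\delta y)$. So it corresponds to the class of $x\cup\delta y$ in $H^1(\Delta_{A+B})=H^1((A+B)^-)$. Let $(\rho_i)$ be a cycle in $(A+B)^-$, and choose triangles $\sigma_i$ containing $\rho_{i-1}$ and $\rho_i$. The value of the product on this cycle is
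\begin{equation}\label{cup}
\sum_ix(\sigma_i)\big(y(\sigma_{i+1})-y(\sigma_i)\big).
\end{equation}

\subsection{Construction of the 3-fold}

\begin{proposition}\label{construct}
Given $Y$ and $r$ as in Theorem \ref{higher}, there exist a smooth projective toric 3-fold $X$, line bundles $L_1,\dots,L_r$ with linearly independent classes, and a real ample class $H_0$ with the following properties. Put $L_{ij}=L_i\otimes L_j^{-1}$.
\begin{enumerate}
\item[(a)] $H^2(L_{ij})=0$ for $\{i,j\}\neq\{1,3\}$, and the product $H^1(L_{32})\otimes H^1(L_{21})\to H^2(L_{31})$ is zero.
\item[(b)] The locus $\widetilde Y=\{x\cup y=0\}\subset\PP H^1(L_{12})\times\PP H^1(L_{23})$ satisfies $[\widetilde Y]\in[Y]+\Z$.
\item[(c)] $\sum_{i<j}\big(h^1(L_{ij})-h^1(L_{ji})\big)=1$ for each fixed $j\geq4$.
\item[(d)] A rational divisor class $\xi$ has $\xi H_0^2=0$ if and only if it lies in the span of the $c_1(L_{ij})$.
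\item[(e)] Suppose that a sheaf with Chern character $\sum\ch(L_i)$ is filtered by rank 1 torsion free sheaves of equal $H_0$-slope. Then the factors are $L_1,\dots,L_r$ in some order.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a planar graph.} After a Veronese embedding, $Y\subset\PP^{n-1}$ is cut out by quadrics with integer coefficients. Embedded diagonally in $\PP^{n-1}\times\PP^{n-1}$, it is therefore cut out by integral bilinear forms $\beta_l$ in $x_1,\dots,x_n$ and $y_1,\dots,y_n$. Write each $\beta_l$ as a sum of terms $\pm x_iy_j$.

Draw disjoint circles $\gamma_l$ in the plane. Divide $\gamma_l$ into consecutive closed arcs, four for each term of $\beta_l$. Label them $y_0,x_i,y_j,x_0$ for a term $x_iy_j$, and $y_0,x_0,y_j,x_i$ for a term $-x_iy_j$. The complement of a forest in the plane is connected. So we can add paths to the $x$-arcs to obtain a forest $\Phi$ with $n+1$ components, the $i$th of which contains the arcs labelled $x_i$. In the same way we extend the $y$-arcs to a forest $\Psi$.

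Choose the paths in general position. Then all vertices of $\Phi\cup\Psi$ have degree $\leq3$, apart from transverse crossings of $\Phi$ with $\Psi$. Stretch each crossing to a short edge, with two trivalent ends, which belongs to both forests. This gives a planar graph $G=\Phi\cup\Psi$ of maximal degree $\leq3$. Subdivide each edge into a path of length at least 4.

Define functions $A,B$ on the vertices of $G$ as follows. Put $A=-1$ on $\Phi$ and $B=-1$ on $\Psi$. Consider each subdivided edge which lies on no circle and in only one forest. At its middle vertex, put $B=1$ if the forest is $\Phi$, and $A=1$ if it is $\Psi$. All other values are zero. Then the only cycles in $(A+B)^-$ are the circles $\gamma_l$. Finally, add isolated vertices with $A=\pm1$ and $B=0$ until
\begin{equation}\label{balance}
b_0(A^-)-b_0(A^+)-b_0(B^-)+b_0(B^+)=1,
\end{equation}
where $b_0$ is the number of components. These properties survive further subdivision of the edges, if we keep one positive vertex on each edge which had one.

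\emph{Step 2: the fan.} Start with a smooth projective toric 3-fold $X'$ with distinct triangles $\sigma_0,\dots,\sigma_r$. After three point blow-ups, there is a triangle contained in the interior of $\sigma_0$. Subdivide it barycentrically many times, by blowing up points and curves, and call the result $X_0$. Combinatorially this is the usual iterated barycentric subdivision, whose mesh tends to zero. So after enough steps, $G$ is a minor of the dual graph of the subdivided triangle. A minor of maximal degree $\leq3$ is always contained as a subdivision.

Let $X$ be obtained from $X_0$ as in Section 5.1. Then a subdivision of $G$ is a full subgraph of $\Gamma$, and we view $A,B$ as divisors on $X$. Their components are contracted to the fixed point $\sigma_0$ of $X'$. For $1\leq i\leq r$, let $E_i$ be the divisor of the centre of $\sigma_i$. Define
\[
L_1=\O(E_1+A),\qquad L_3=\O(E_3-B),\qquad L_i=\O(E_i)\quad(i\neq1,3).
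\]

\emph{Step 3: cohomology.} For $\{i,j\}\neq\{1,3\}$, the divisor of $L_{ij}$ is mild and its negative set is a forest. So Lemma \ref{mild} gives the first part of (a). Together with \eqref{balance} it also gives (c). The product in (a) has weight zero. It vanishes by \eqref{coh}, because the negative set of $L_{31}$ consists of isolated vertices.

A class $x\in H^1(L_{12})$ is a locally constant function, modulo constants, on the union of $\Phi$ and some isolated vertices. Let $x_0=0,x_1,\dots,x_n$ be its values on $\Phi$. Define $y_0=0,y_1,\dots,y_n$ similarly for $y\in H^1(L_{23})$. We have $x\cup y=0$ if and only if \eqref{cup} vanishes on every $\gamma_l$. In \eqref{cup}, the vertices on $y$-arcs contribute zero. Along the interior of an $x$-arc, the first factor is constant and the sum telescopes. So the four arcs $y_0,x_i,y_j,x_0$ contribute $x_i(y_j-y_0)+x_0(y_0-y_j)=x_iy_j$, and the other pattern contributes $-x_iy_j$. The value on $\gamma_l$ is therefore $\beta_l(x,y)$.

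Thus the complement of $\widetilde Y$ is a vector bundle over the complement of $Y$ in $\PP^{n-1}\times\PP^{n-1}$. This gives (b), in the form
\[
[\widetilde Y]=[Y]+h^1(L_{12})\,h^1(L_{23})-n^2 .
\]

\emph{Step 4: the polarization.} The 3-fold $X$ maps to the blow-up of $X'$ in the points $\sigma_1,\dots,\sigma_r$, and the $E_i$ are the pull-backs of the exceptional divisors. Let $H'$ be the pull-back of a sufficiently ample class on $X'$. Then $H(z)=H'-\sum z_iE_i$ is nef for $z$ near $\mathbf 1=(1,\dots,1)$. Its products with $A$ and $B$ are numerically zero. Hence
\[
L_i\,H(z)^2=z_i^2,\qquad L_iL_j\,H(\mathbf 1)=-\delta_{ij}.
\]
Add a small ample class to $H(z)$ and adjust $z$ by the implicit function theorem. This gives a real ample class for which all $L_i$ have the same slope. By hard Lefschetz, $H\mapsto H^2$ is a local diffeomorphism on the ample cone. So we can move $H^2$ to a very general point of the subspace orthogonal to all $L_{ij}$. The resulting class $H_0$ satisfies (d).

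Let $\mathcal I_{Z_j}\otimes L_j'$ be the factors in (e). By (d), $c_1(L'_j)=\sum_in_{ji}c_1(L_i)$ for a rational matrix with row sums 1. Intersecting with a general line in $E_i$ shows that $n_{ji}\in\Z$. Comparing $c_1$ shows that the column sums are 1. Comparing $\ch_2\cdot H(\mathbf 1)$ shows that $\sum n_{ji}^2\leq r$. So $(n_{ji})$ is a permutation matrix. Then $\sum\ch(\O_{Z_j}\otimes L_j')=0$, so all $Z_j$ are empty.
\end{proof}

\subsection{Wall-crossing}
From now on $c_\bullet$ are the Chern classes of $\bigoplus L_i$. Let $\F$ be a rank $r$ torsion free sheaf with these classes. For a saturated subsheaf $0\neq\G\subsetneq\F$, put $\xi_\G=r\,c_1(\G)-\mathrm{rk}(\G)\,c_1$. The next lemma is the local finiteness of walls, as in \cite{GT}. We recall the proof.

\begin{lemma}\label{walls}
There are a neighbourhood $U$ of $H_0^2$ and a finite set $\Xi$ of classes orthogonal to $H_0^2$ such that, for all such $\F$:
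\begin{enumerate}
\item[(i)] if $\F$ is $H_0$-semistable and $\xi_\G H_0^2=0$, then $\xi_\G\in\Xi$;
\item[(ii)] if $H$ is ample and $H^2\in U$, then $\F$ is $H$-stable if and only if it is $H_0$-semistable and $\xi_\G H^2<0$ for all $\G$ with $\xi_\G H_0^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a small closed ball around $\gamma_0=H_0^2$, contained in the interior of a simplex whose vertices are squares of rational ample classes. For fixed $\F$, the $\xi_\G$ are bounded above on each vertex. So for any constant $C$, only finitely many $\xi_\G$ exceed $-C$ somewhere on $U$. Therefore $\psi(\gamma)=\max_\G\xi_\G\gamma$ is a maximum of finitely many linear functions on $U$.

Suppose that $\psi(H^2)=\xi_\G H^2=0$ with $H^2\in U$. Then $\G$ and $\F/\G$ are $H$-semistable. The Bogomolov inequality, which also holds for real ample classes \cite{BS}, gives
\[
-\xi_\G^2H\leq r^2\big(2rc_2-(r-1)c_1^2\big)H .
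\]
By the Hodge index theorem and compactness, $\xi_\G$ lies in a finite set independent of $\F$. After shrinking $U$, all classes which arise in this way are orthogonal to $\gamma_0$. They form $\Xi$, and (i) holds.

Suppose that exactly one of the two conditions in (ii) holds. By continuity, $\psi$ vanishes at some point $\gamma\neq\gamma_0$ of the segment from $\gamma_0$ to $H^2$. So some $\xi_\G$ is orthogonal to $\gamma$ and $\gamma_0$, and hence to $H^2$. This contradicts both conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
\emph{The polarizations.} Put $\theta_i=(c_1(L_i)-c_1/r)H^2$. As $H^2$ varies in $U$, the vector $\theta$ fills a neighbourhood of zero in $\{\sum\theta_i=0\}\subset\R^r$. By (d), $\xi H^2$ is a linear form in $\theta$ for each $\xi\in\Xi$. Consider the basis $g_j=(j-1)e_j-e_1-\dots-e_{j-1}$, $2\leq j\leq r$, of this hyperplane, and put
\[
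\theta^\epsilon=\sum_{j=2}^r\epsilon_j\,\delta^jg_j,\qquad0<\delta\ll1 .
\]
The \emph{index} of a non-zero linear form is the least $j$ for which it is non-zero on $g_j$. For each of the finitely many forms that we use, the sign at $\theta^\epsilon$ only depends on $\epsilon_j$, where $j$ is the index. Choose rational ample classes $H_\epsilon$ with $H_\epsilon^2\in U$ at which these forms have the same signs as at $\theta^\epsilon$. Define
\[
\varphi(\F)=\sum_{\epsilon\,:\ \F\text{ is }H_\epsilon\text{-stable}}\epsilon_2\cdots\epsilon_r .
\]
All our moduli spaces are open in the algebraic space of simple sheaves. So the alternating sum of their classes is $\int\varphi:=\sum_{a\neq0}a\,[\varphi^{-1}(a)]$, taken over torsion free, reflexive, or locally free sheaves, respectively.

\emph{The support of $\varphi$.} Let $\varphi(\F)\neq0$. By Lemma \ref{walls}, $\F$ is $H_0$-semistable. Suppose that it has $\ell$ Jordan--H\"older factors for $H_0$-slope stability. Their ranks and first Chern classes do not depend on the filtration. Hence the classes $\xi_\G$ orthogonal to $H_0^2$ span a space of dimension $\leq\ell-1$. The non-zero elements of this space have at most $\ell-1$ different indices. If $\ell<r$, the stability of $\F$ is therefore independent of some $\epsilon_j$, and $\varphi(\F)=0$. So $\ell=r$. By (e), $\F$ is an iterated extension of $L_1,\dots,L_r$ in some order. In particular it is locally free, so the three alternating sums agree.

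\emph{A recursion.} The $L_i$ are distinct and have equal slope, so $\Hom(L_i,L_j)=0$ for $i\neq j$. Their iterated extensions thus form an abelian category with simple objects $L_i$. Call an object with factors $L_1,\dots,L_j$ \emph{$\epsilon$-stable} if $\sum_{i\in S}\theta_i^\epsilon<0$ whenever $S$ indexes the factors of a proper non-zero subobject. This only depends on $\epsilon_2,\dots,\epsilon_j$, and it implies that the object has only scalar endomorphisms. For $j=r$ it is $H_\epsilon$-stability, by (e) and Lemma \ref{walls}. Let $\varphi_j(\F)$ be the sum of $\epsilon_2\cdots\epsilon_j$ over the $(\epsilon_2,\dots,\epsilon_j)$ for which $\F$ is $\epsilon$-stable. Then $\varphi_1(L_1)=1$ and $\varphi_r=\varphi$.

For $S=\{j\}$ the sign of $\sum_{i\in S}\theta^\epsilon_i$ is $\epsilon_j$, and for $S=\{1,\dots,j-1\}$ it is $-\epsilon_j$. For every other proper non-empty $S\subset\{1,\dots,j\}$, the sign is the same as for $S\setminus\{j\}$, and it does not depend on $\epsilon_j$. Consequently
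\[
\varphi_j(\F)=\begin{cases}
\varphi_{j-1}(\F')&\text{if there is a non-split }0\to\F'\to\F\to L_j\to0,\\
-\varphi_{j-1}(\F')&\text{if there is a non-split }0\to L_j\to\F\to\F'\to0,\\
0&\text{otherwise.}
\end{cases}
\]
Since $L_j$ occurs only once, the first two cases exclude each other, and $\F$ determines $\F'$. If $\varphi_{j-1}(\F')\neq0$, it also determines the extension class up to a scalar. By induction, the support of $\varphi_j$ has a stratification over whose strata the sheaves form families: stratify the previous base so that the $\Ext^1$ groups form vector bundles, and projectivize them. As $[\PP^{a-1}]=a$ in $\sfK$, we obtain
\begin{equation}\label{recursion}
\int\varphi_j=\int\varphi_{j-1}(\F')\,\big(\dim\Ext^1(L_j,\F')-\dim\Ext^1(\F',L_j)\big).
\end{equation}

\emph{Conclusion.} Let $j\geq4$. By (a), all $\Hom$ and $\Ext^2$ groups between $L_j$ and the factors of $\F'$ vanish. So the bracket in \eqref{recursion} equals 1 by (c), and $\int\varphi=\int\varphi_3$.

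The function $\varphi_2$ is $1$ on $\PP H^1(L_{12})$ and $-1$ on $\PP H^1(L_{21})$. For both families, compute $\Ext^1(L_3,\F')$ and $\Ext^1(\F',L_3)$ from the long exact sequences. Three of the four connecting maps to $\Ext^2$ vanish by (a). So three of the four dimensions are constant, and they contribute integers to \eqref{recursion}. The fourth, for the extension $\F'$ with class $x\in H^1(L_{12})$, is
\[
\dim\Ext^1(L_3,\F')=h^1(L_{13})+\dim\ker\big(x\cup\cdot:H^1(L_{23})\to H^2(L_{13})\big).
\]
The integral of the last term over $\PP H^1(L_{12})$ is $[\widetilde Y]$. By (b) we conclude that $\int\varphi=[Y]+n_0$, where $n_0$ is a polynomial in $n$ and the numbers $h^1(L_{ij})$.
\end{proof}

\end{document}
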